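\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{\Large\bfseries Real eigenvalues of damped antisymmetric Gaussian matrices\\ and the number of zero-energy Andreev resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The resonances of a chaotic superconducting quantum dot in symmetry class D are given by the eigenvalues of a real antisymmetric Gaussian matrix with a positive semidefinite perturbation of rank $N$. The real eigenvalues correspond to resonances pinned at zero energy. Mi, Pikulin, Marciani and Beenakker conjectured their density and mean number when the $N$ channels have transmission probability $T<1$. In the limit of large matrix size we compute the density, and the full distribution of the number, for every $N$ and arbitrary transmission probabilities in $(0,1)$. For identical channels the generating function of the number is a Fredholm determinant, and a central limit theorem follows. The conjectured shape of the density is confirmed, but the conjectured amplitude is too small by a factor $\sqrt T$: the mean number is asymptotic to $-\sqrt{N/8\pi}\,\log(1-T)$.
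\end{abstract}

\section{Introduction}

A simple real eigenvalue of a real matrix stays real under small real perturbations. Random real matrices therefore have real eigenvalues with positive probability, and one would like to count them. For an $M\times M$ matrix of independent standard Gaussians, Edelman, Kostlan and Shub \cite{EKS} showed that the mean number is asymptotic to $\sqrt{2M/\pi}$. The variance is asymptotically $2-\sqrt2$ times the mean \cite{FN07}.

The same question arises in mesoscopic superconductivity. A chaotic quantum dot in symmetry class D \cite{AZ} has Hamiltonian $iA$, where $A$ is a real antisymmetric $M\times M$ matrix whose entries above the diagonal are independent centred Gaussians of variance $1/M$. The mean level spacing near the origin is $\delta=\pi/M$. Let the dot be coupled to a normal metal by $N$ channels with transmission probabilities $T_1,\dots,T_N\in(0,1)$. The poles of the scattering matrix are then $-i$ times the eigenvalues of
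\begin{equation}\label{model}
\Omega=D-A,\qquad D=\diag(\gamma_1,\dots,\gamma_N,0,\dots,0),\qquad
\gamma_a=\frac{1-\sqrt{1-T_a}}{1+\sqrt{1-T_a}};
\end{equation}
see \cite[Eqs.~(10), (12), (19)]{MPMB}. A real eigenvalue $\lambda$ is a resonance of energy zero and width $\lambda$. The number $N_Y$ of real eigenvalues has the parity of $M$, which records whether the dot carries a Majorana zero mode. However, $N_Y$ can change by two without any topological transition \cite{PN}, and this produces a Y-shaped conductance profile that imitates a Majorana mode \cite{MPMB,Be}. The statistics of $N_Y$ determine how common such false signals are.

When $iA$ is replaced by a complex Hermitian Gaussian matrix, the resonance density was found by Fyodorov and Sommers \cite{FS97}, and all correlations by Fyodorov and Khoruzhenko \cite{FK}. For many identical channels the density in the complex plane is $N/(4\pi\lambda^2)$ in the strip
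\begin{equation}\label{strip}
\frac{NT\delta}{4\pi}<\lambda<\frac{NT\delta}{4\pi(1-T)}.
\end{equation}
In class D with perfect coupling, $T=1$, Mi, Pikulin, Marciani and Beenakker \cite{MPMB} mapped the problem to truncated orthogonal matrices, for which it had been solved in \cite{KSZ,Fo10}. This gives the density $c_N/\lambda$ for large real $\lambda/\delta$, where
\begin{equation}\label{cN}
c_N=\frac{\Gamma((N+1)/2)}{2\sqrt\pi\,\Gamma(N/2)}\sim\sqrt{\frac N{8\pi}}.
\end{equation}
For $T<1$ and $1\ll NT\ll M$ they conjectured \cite[Eqs.~(20), (21)]{MPMB} that the real eigenvalues fill the interval \eqref{strip}, with density and mean number
\begin{equation}\label{conj}
\sqrt{\frac{NT}{8\pi}}\,\frac1\lambda
\qquad\text{and}\qquad
\sqrt{\frac{NT}{8\pi}}\,\log\frac1{1-T}.
\end{equation}
The resulting weak coupling estimate $T^{3/2}\sqrt N$ is quoted in the review \cite{Be}. The recent survey \cite{FSa} records an analytic result for perfect coupling only. Joint eigenvalue densities are known for rank one perturbations of the related chiral ensembles \cite{AK}.

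Our first aim is to compute the density exactly. Throughout, $M\to\infty$ through integers of one parity, with $N$ and the $T_a$ fixed. Put
\[
\kappa=(-1)^M,\qquad \nu=\frac{1-\kappa}2,\qquad g_a=\frac2{T_a}-1=\frac{1+\gamma_a^2}{2\gamma_a}>1 .
\]
With $Z_1,\dots,Z_N$ independent standard Gaussians, define
\begin{equation}\label{Y}
Y_\tau=\sum_{a=1}^N\frac{Z_a^2}{2(g_a-\tau)},\qquad -1\le\tau\le1 .
\end{equation}
Let $f_\tau$ and $F_\tau$ be the density and distribution function of $Y_\tau$, and let $Y'_\tau$ be defined from an independent set of Gaussians.

\begin{thm}\label{T1}
The mean counting measure of the points $\xi=M\lambda$, where $\lambda$ runs over the real eigenvalues of \eqref{model}, converges in total variation to $\rho(\xi)\,d\xi$ on $(0,\infty)$, where
\begin{equation}\label{rho}
\rho(\xi)=\frac14\int_{-1}^1f_\tau(\xi)\,\E|Y_\tau-\xi|\,d\tau+\frac{f_1(\xi)+f_{-1}(\xi)}4
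-\frac\kappa2\Big(f_{-1}(\xi)F_1(\xi)+f_1(\xi)\big(1-F_{-1}(\xi)\big)\Big).
\end{equation}
In particular
\begin{equation}\label{mean}
\lim_{M\to\infty}\E N_Y=\frac12+\frac14\int_{-1}^1\E|Y_\tau-Y'_\tau|\,d\tau-\kappa\Pr(Y_1<Y'_{-1}).
\end{equation}
\end{thm}

Our second aim is the distribution of $N_Y$. For functions of one variable write $(u\wedge v)(\xi,\eta)=u(\xi)v(\eta)-v(\xi)u(\eta)$, and set
\begin{equation}\label{K}
K(\xi,\eta)=\frac14\int_{-1}^1(\eta-\xi)f_\tau(\xi)f_\tau(\eta)\,d\tau+\frac\kappa4\,(f_{-1}\wedge f_1)(\xi,\eta).
\end{equation}

\begin{thm}\label{T2}
The number $N_Y$ converges in distribution, and in all moments, to $N_\infty=\nu+2S$, where
\begin{equation}\label{gen}
\E(1+z)^S=1+\sum_{j\ge1}z^j\int_{0<\xi_1<\dots<\xi_{2j}}\Pf\big[K(\xi_\alpha,\xi_\beta)\big]_{\alpha,\beta=1}^{2j}\,d\xi .
\end{equation}
Suppose that $T_1=\dots=T_N=T$, and put $L=-\log(1-T)$. Let $P_\kappa$ be the integral operator on $L^2(0,L/2)$ with kernel
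\begin{equation}\label{p}
p(s-t)+\kappa\,p(s+t),\qquad p(s)=\frac{c_N}{\cosh^N(s/2)} .
\end{equation}
Then $\E(1+z)^S=\det(I+zP_\kappa)$, and $S$ is distributed as a sum of independent Bernoulli variables whose means are the eigenvalues of $P_\kappa$. Moreover
\begin{equation}\label{meanT}
\E N_\infty=\frac12+c_N\log\frac1{1-T}-\kappa\int_L^\infty p(s)\,ds .
\end{equation}
\end{thm}

Thus for $M$ even the limiting probability of no zero-energy resonance is $\det(I-P_{+1})$. A related determinant, involving a weighted Hankel matrix, was found for truncated orthogonal matrices by Gebert and Poplavskyi \cite{GP}. The two theorems decide the conjecture.

\begin{cor}\label{C3}
Let $T_1=\dots=T_N=T$.

\noindent(i) Fix $T$ and $u>0$, and put $\xi=Nu$. As $N\to\infty$, up to errors exponentially small in $N$,
\[
\xi\rho(\xi)=\begin{cases}c_N,& T/4<u<T/(4(1-T)),\\ 0,& u<T/4\ \text{ or }\ u>T/(4(1-T)).\end{cases}
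\]
(ii) Uniformly in $N$ and $T$,
\[
\E N_\infty=c_NL+O(1),\qquad \operatorname{Var}N_\infty=2\Big(1-\frac{c_N}{c_{2N}}\Big)c_NL+O(1).
\]
Whenever $L\sqrt N\to\infty$, the standardised variable $N_\infty$ converges in distribution to a standard Gaussian.
\end{cor}

The interval in (i) is \eqref{strip}. So the support and the $1/\lambda$ shape in \eqref{conj} are correct, but the factor $\sqrt T$ must be deleted from both expressions. For large $N$ the ratio of the variance to the mean again tends to $2-\sqrt2$.

We follow the strategy that Tribe and Zaboronski \cite{TZ14,TZ23} developed for the real Ginibre ensemble. Real eigenvalues are counted with alternating signs, which turns their correlations into averages of characteristic polynomials, and these are treated by a Grassmann duality and Laplace's method. In our case the eigenvectors do not decouple, because of $D$, and the saddle manifold is $O(2k)/U(k)$. The passage from a Pfaffian generating function to a determinant, by separating even and odd functions, is as in \cite{FN08,FI}.

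In section~\ref{s2} we derive an exact formula for the signed correlations at finite $M$. In section~\ref{s3} we take the limit, show that it is a Pfaffian, and prove Theorem~\ref{T1}. Section~\ref{s4} contains the proofs of Theorem~\ref{T2} and Corollary~\ref{C3}. Section~\ref{s5} treats weak coupling and many non-identical channels.

\section{Signed correlation functions}\label{s2}

The eigenvalues of $\Omega$ are almost surely simple. Indeed the discriminant is a polynomial in $A$, and it is non-zero at large multiples of an antisymmetric matrix with simple spectrum. Write $\chi_\Omega(t)=\det(t-\Omega)$, and for a real eigenvalue $\lambda$ put $\epsilon(\lambda)=\sgn\chi_\Omega'(\lambda)$. These signs alternate, and the largest real eigenvalue has sign $+1$. For bounded measurable $F$ define
\begin{equation}\label{sigma}
\sigma_k^M(F)=\E\sum F(M\lambda_1,\dots,M\lambda_k)\,\epsilon(\lambda_1)\cdots\epsilon(\lambda_k),
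\end{equation}
where the sum is over all $k$-tuples of distinct real eigenvalues. We first remove one eigenvalue at a time, in the manner of \cite{EKS}.

\begin{lemma}\label{KR}
Let $\Omega=D-A$ be $m\times m$, with $D$ any fixed symmetric matrix and $A$ antisymmetric Gaussian with entries of variance $1/M$. Let $v$ be uniform on the unit sphere and independent of $A$. Put $x=v^TDv$ and $b=Dv-xv$, and let $\Omega'$ be the compression of $\Omega$ to $v^\perp$. Then for measurable $\Phi\ge0$,
\[
\E\sum_{\lambda\ \mathrm{real}}\Phi\Big(\lambda,\frac{\chi_\Omega(t)}{t-\lambda}\Big)
=\mathcal C_m\,\E\Big[e^{-M|b|^2/2}\,|\chi_{\Omega'}(x)|\,\Phi(x,\chi_{\Omega'})\Big],
\qquad \mathcal C_m=\frac{\sqrt\pi\,(M/2)^{(m-1)/2}}{\Gamma(m/2)}.
\]
\end{lemma}

\begin{proof}
Consider the tangent vector field $v\mapsto\Omega v-(v^T\Omega v)v=b-Av$ on the sphere. Each real eigenvalue gives two zeros $\pm v$, and it equals $x$. At a zero the derivative of the field is $\Omega'-x$, and $\chi_\Omega(t)=(t-x)\chi_{\Omega'}(t)$. In particular the zeros are almost surely non-degenerate.

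For fixed $v$, the vector $Av$ is Gaussian in $v^\perp$ with covariance $I/M$, and it is independent of $\Omega'$. The field therefore has density $(M/2\pi)^{(m-1)/2}e^{-M|b|^2/2}$ at zero. By the Kac--Rice formula \cite[Ch.~6]{AW}, the mean weighted number of zeros is the integral over the sphere of this density times the conditional mean of the weight multiplied by the absolute Jacobian. Half the area of the sphere is $\pi^{m/2}/\Gamma(m/2)$, and the result follows for bounded continuous $\Phi$. Both sides define finite measures, so it holds for all $\Phi\ge0$.
\end{proof}

For $x\in\R^k$ let $J(x)$ be the $2k\times2k$ block diagonal matrix with blocks $\big[\begin{smallmatrix}0&x_i\\-x_i&0\end{smallmatrix}\big]$, and put $J=J(1,\dots,1)$. For a $2k\times 2k$ antisymmetric matrix $Q$ write
\[
Q_i=Q_{2i-1,2i},\qquad |Q|^2=\sum_{\alpha<\beta}Q_{\alpha\beta}^2,\qquad dQ=\prod_{\alpha<\beta}dQ_{\alpha\beta}.
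\]
The next identity is a duality of the type given in \cite{BH}.

\begin{lemma}\label{dual}
Let $A$ and $Q$ be antisymmetric Gaussian matrices of sizes $m$ and $2k$, both with entries of variance $1/M$. If $D$ is symmetric with eigenvalues $d_1,\dots,d_m$, then
\[
\E\prod_{i=1}^k\det(x_i-D+A)=\E\prod_{l=1}^m\Pf\big(Q+J(x)-d_lJ\big).
\]
\end{lemma}

\begin{proof}
By orthogonal invariance we may take $D$ diagonal. Write the $i$th determinant as the Berezin integral of $\exp(\bar\psi^T(x_i-D+A)\psi)$, and substitute
\[
\bar\psi_l=e^{\mathrm i\pi/4}(\theta_l^{2i-1}+\mathrm i\theta_l^{2i})/\sqrt2,\qquad
\psi_l=e^{\mathrm i\pi/4}(\theta_l^{2i-1}-\mathrm i\theta_l^{2i})/\sqrt2,
\]
where $\mathrm i=\sqrt{-1}$. The product of determinants becomes the coefficient of $\prod_l\theta_l^1\cdots\theta_l^{2k}$ in
\[
\exp\Big(\sum_{l,i}(x_i-d_l)\theta_l^{2i-1}\theta_l^{2i}+\mathrm i\sum_{l<l'}A_{ll'}\sum_\alpha\theta_l^\alpha\theta_{l'}^\alpha\Big).
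\]
The mean of the factor containing $A$ is
\[
\exp\Big(-\frac1{2M}\sum_{l<l'}\Big(\sum_\alpha\theta_l^\alpha\theta_{l'}^\alpha\Big)^2\Big)
=\exp\Big(\frac1{2M}\sum_{\alpha<\beta}\Big(\sum_l\theta_l^\alpha\theta_l^\beta\Big)^2\Big)
=\E\exp\Big(\sum_l\sum_{\alpha<\beta}Q_{\alpha\beta}\theta_l^\alpha\theta_l^\beta\Big).
\]
The exponent is now a sum over $l$, and each $l$ contributes one Pfaffian.
\end{proof}

Let $V=[v_1\cdots v_k]$ be a uniformly distributed orthonormal $k$-frame in $\R^M$, and let $W$ be its top $N\times k$ block. With $\Lambda=\diag(\gamma_1,\dots,\gamma_N)$ put
\[
C=V^TDV=W^T\Lambda W,\qquad x_i=C_{ii},\qquad \xi_i=Mx_i,\qquad \Delta(\xi)=\prod_{i<j}(\xi_j-\xi_i).
\]
Let $\gamma_1',\dots,\gamma_N'\in[0,1)$ be the eigenvalues of $\Lambda^{1/2}(I-WW^T)\Lambda^{1/2}$.

\begin{prop}\label{finite}
For $M>N+k$ we have
\begin{equation}\label{exact}
\sigma_k^M(F)=(-1)^{k(k-1)/2}\mathcal A_M\,
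\E\Big[F(\xi)\,|\Delta(\xi)|\exp\Big(-\frac M2\tr W^T\Lambda^2W+\frac M2\sum_{j<i}C_{ij}^2\Big)R_M(W)\Big],
\end{equation}
where $\mathcal A_M=(2\pi)^{-k(2k-1)/2}\prod_{m=M-k+1}^M(e^{-M/2}\mathcal C_m)$ and
\[
R_M(W)=M^{k^2/2}\int(\Pf Q)^{M-k-N}\prod_{a=1}^N\Pf(Q-\gamma_a'J)\,
\exp\Big(-\frac M2(|Q|^2-k)+\sum_i\xi_iQ_i\Big)\,dQ .
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{KR} $k$ times. The successive vectors form the frame $V$. Let $\Omega'=D'-A'$ be the compression of $\Omega$ to its orthogonal complement. The product of the $k$ Jacobians is $|\Delta(x)|\prod_i|\chi_{\Omega'}(x_i)|$, while the product of the signs in \eqref{sigma} is $(-1)^{k(k-1)/2}\prod_i\sgn\chi_{\Omega'}(x_i)$. Hence
\[
\sigma_k^M(F)=(-1)^{k(k-1)/2}\prod_{m=M-k+1}^M\mathcal C_m\;
\E\Big[F(\xi)|\Delta(x)|\,e^{-M\sum_i|b_i|^2/2}\prod_i\det(x_i-D'+A')\Big].
\]
Here $b_i$ is the component of $Dv_i$ orthogonal to $v_1,\dots,v_i$, so that
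\[
\sum_i|b_i|^2=\tr W^T\Lambda^2W-\sum_ix_i^2-\sum_{j<i}C_{ij}^2 .
\]
The eigenvalues of $D'$ are $\gamma_1',\dots,\gamma_N'$ together with $M-k-N$ zeros. Average over $A'$ by Lemma~\ref{dual} and translate $Q$ by $J(x)$. This multiplies the Gaussian density of $Q$ by $\exp(\sum_i\xi_iQ_i-M\sum_ix_i^2/2)$, and the terms $\sum_ix_i^2$ cancel. Finally use $\Delta(x)=M^{-k(k-1)/2}\Delta(\xi)$.
\end{proof}

\section{Large size limit, Pfaffian structure and proof of Theorem 1}\label{s3}

\subsection{The limit of the signed correlations}

Let $\M$ be the set of orthogonal antisymmetric $2k\times2k$ matrices. It is a manifold of dimension $k(k-1)$, with two components on which $\Pf Q=\pm1$. We give it the volume induced by $|Q|$.

For $Q\in\M$ the symmetric matrix $H=-(QJ+JQ)/2$ commutes with $J$. Identifying $\R^{2k}$ with $\mathbb C^k$ by means of $J$, it becomes a $k\times k$ Hermitian matrix $\mu$, with $\|\mu\|\le1$ and $\mu_{ii}=Q_i$. For a continuous function $r$ on $[-1,1]$ define
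\begin{equation}\label{Theta}
\Theta_r(\xi)=2^{-k^2}\pi^{-k(k-1)/2}\int_\M(\Pf Q)^{M-k}\,e^{\sum_i\xi_i\mu_{ii}}\det r(\mu)\,d\mathrm{vol}(Q).
\end{equation}
This depends on $M$ only through $\kappa$. With $Z=(Z_1,\dots,Z_N)^T$, put
\[
q(\tau)=\prod_{a=1}^N(1+\gamma_a^2-2\gamma_a\tau)^{1/2},\qquad
w(\xi)\,d\xi=\E\big[e^{-|\Lambda Z|^2/2};\ Z^T\Lambda Z\in d\xi\big].
\]
Weighting the law of $Z$ by $q(\tau)\exp(\tau Z^T\Lambda Z-|\Lambda Z|^2/2)$ gives independent centred Gaussians of variances $1/(1+\gamma_a^2-2\gamma_a\tau)$. Comparison with \eqref{Y} shows that
\begin{equation}\label{tilt}
f_\tau(\xi)=q(\tau)e^{\tau\xi}w(\xi),\qquad\text{and hence}\qquad
\partial_\tau f_\tau(\xi)=(\xi-\E Y_\tau)f_\tau(\xi).
\end{equation}

\begin{prop}\label{limit}
The signed measure $\sigma_k^M$ converges in total variation to
\[
(-1)^{k(k-1)/2}\,|\Delta(\xi)|\,\Theta_q(\xi)\prod_{i=1}^kw(\xi_i)\,d\xi_i .
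\]
\end{prop}

\begin{proof}
Put $B=W^TW$ and $G=\sqrt M\,W$. The density of $W$ is proportional to $\det(I-B)^{(M-N-k-1)/2}$ on the set $B<I$ \cite[Ch.~7]{Ea}. So the density of $G$ converges pointwise to the standard Gaussian density. Since $0\le B\le I$ and $\log(1-t)\le-t-t^2/2-t^3/3$, it is bounded by a constant times
\begin{equation}\label{bd1}
\exp\Big(-M\Big(\tfrac12\tr B+\tfrac14\tr B^2+\tfrac16\tr B^3\Big)\Big).
\end{equation}
The map from $G$ to $\xi_i=(G^T\Lambda G)_{ii}$ does not depend on $M$. It therefore suffices to show that the integrand of \eqref{exact}, with $F$ omitted and the density of $G$ included, converges in $L^1(dG)$.

\emph{Pointwise convergence.} Let $s_1,\dots,s_k$ be the singular values of $Q$, each of which occurs twice. Set
\[
\mathcal S(Q)=\tfrac12(|Q|^2-k)-\log|\Pf Q|=\sum_i\phi(s_i),\qquad \phi(s)=\tfrac12(s^2-1)-\log s .
\]
This is non-negative and vanishes exactly on $\M$. The normal space to $\M$ at $Q_0$ has dimension $k^2$ and consists of the antisymmetric $E$ commuting with $Q_0$. For small such $E$ the singular values of $Q_0+E$ are $1+e_i$ with $\sum_i e_i^2=|E|^2$. Thus $\mathcal S(Q_0+E)=|E|^2+O(|E|^3)$.

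For fixed $G$ we have $\gamma_a'\to\gamma_a$ and $MC_{ij}^2\to0$. Laplace's method gives
\[
R_M(W)\to\pi^{k^2/2}\int_\M(\Pf Q)^{M-k}e^{\sum_i\xi_iQ_i}\prod_{a=1}^N\frac{\Pf(Q-\gamma_aJ)}{\Pf Q}\,d\mathrm{vol}(Q).
\]
On $\M$ the square of $\Pf(Q-\gamma J)/\Pf Q$ is $\det(I+\gamma QJ)$, and
\[
(I+\gamma QJ)(I+\gamma QJ)^T=(1+\gamma^2)I-2\gamma H .
\]
So the fourth power of the ratio is $\det(1+\gamma^2-2\gamma\mu)^2$. This does not vanish for $0\le\gamma<1$, and the ratio is $1$ at $\gamma=0$. The product over $a$ is therefore $\det q(\mu)$.

By Stirling's formula $e^{-M/2}\mathcal C_m\to2^{-1/2}$ when $M-m$ is fixed, so $\mathcal A_M\to2^{-k^2}\pi^{-k(2k-1)/2}$. Hence $\mathcal A_MR_M(W)\to\Theta_q(\xi)$. The remaining factor tends to $\exp(-\tfrac12\tr G^T\Lambda^2G)$, which produces the weights $w(\xi_i)$.

\emph{Domination.} For $y\ge0$ the supremum of $ys-\phi(s)$ over $s>0$ is attained at $s=y/2+\sqrt{1+y^2/4}\le1+y/2+y^2/8$. This value of $s$ is the derivative of the supremum with respect to $y$, so the supremum is at most $y+y^2/4+y^3/24$.

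Let $\gamma=\max_a\gamma_a<1$. Von Neumann's trace inequality bounds $\sum_ix_iQ_i$ by $\sum_ix_is_i$, for a suitable ordering of the $s_i$. Consequently
\[
\sum_ix_iQ_i-\gamma\,\mathcal S(Q)\le\sum_i\Big(x_i+\frac{x_i^2}{4\gamma}+\frac{x_i^3}{24\gamma^2}\Big).
\]
By Laplace's method again, the quantity
\[
M^{k^2/2}\int|\Pf Q|^{-k-N}(1+|Q|)^{kN}e^{-M(1-\gamma)\mathcal S(Q)}\,dQ
\]
is bounded for large $M$. Therefore
\begin{equation}\label{bd2}
|R_M(W)|\le\mathrm{const}\cdot\exp\Big(M\sum_i\Big(x_i+\frac{x_i^2}{4\gamma}+\frac{x_i^3}{24\gamma^2}\Big)\Big).
\end{equation}
From $0\le C\le\gamma B$ we obtain
\[
\frac12\sum_{j<i}C_{ij}^2+\sum_i\frac{x_i^2}{4\gamma}\le\frac{\tr C^2}{4\gamma}\le\frac14\tr B^2,
\qquad
\sum_i\frac{x_i^3}{24\gamma^2}\le\frac16\tr B^3 .
\]
Now multiply \eqref{bd1}, \eqref{bd2} and the exponential in \eqref{exact}. The total exponent is at most
\[
-\frac M2\tr W^T(I-2\Lambda+\Lambda^2)W\le-\frac{(1-\gamma)^2}2\tr G^TG .
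\]
Since $\Delta(\xi)$ is a polynomial in $G$, dominated convergence applies.
\end{proof}

\subsection{Evaluation as a Pfaffian}

\begin{prop}\label{pfaff}
For $k=1$ we have $\Theta_q(\xi)w(\xi)=\frac12(f_1(\xi)-\kappa f_{-1}(\xi))$. For $k$ even,
\[
\Delta(\xi)\,\Theta_q(\xi)\prod_{i=1}^kw(\xi_i)=\Pf\big[K(\xi_i,\xi_j)\big]_{i,j=1}^k .
\]
\end{prop}

\begin{proof}
For $k=1$ the manifold $\M$ consists of the two points $\pm J$, and the claim follows from \eqref{tilt}. Let $k$ be even. We first evaluate $\Theta_r$ for $r=1$, taking the $\xi_i$ positive and distinct.

Each component of $\M$ is an adjoint orbit of $SO(2k)$, so its invariant volume is a constant multiple of its Liouville measure. The function $\sum_i\xi_iQ_i$ is a component of the moment map of the maximal torus. By the Duistermaat--Heckman theorem \cite{DH}, the integral of its exponential equals the sum of the leading stationary phase terms at the fixed points of the torus. These are the matrices $J(\omega)$ with $\omega\in\{\pm1\}^k$.

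The tangent space at $J(\omega)$ is the orthogonal sum of planes indexed by $i<j$, with torus weights $\omega_i\xi_i+\omega_j\xi_j$. The contribution of each plane is the same as in the case $k=2$. There each component of $\M$ is a two-sphere of radius $\sqrt2$, and the integral over it is $4\pi(e^y-e^{-y})/y$ with $y=\xi_1\pm\xi_2$. So each plane contributes $4\pi/(\omega_i\xi_i+\omega_j\xi_j)$, and
\begin{equation}\label{DHsum}
\Delta(\xi)\Theta_1(\xi)=2^{-k}\sum_{\omega}\prod_i\omega_i^Me^{\omega_i\xi_i}\prod_{i<j}\frac{\xi_j-\xi_i}{\omega_i\xi_i+\omega_j\xi_j}.
\end{equation}

Schur's identity \cite[Ch.~III.8]{Ma} can be written $\Pf[\tanh(t_j-t_i)]=\prod_{i<j}\tanh(t_j-t_i)$. Put $t_i=\frac12\omega_i\log(R\xi_i)$ and let $R\to\infty$. Then $\tanh(t_j-t_i)$ tends to $(\xi_j-\xi_i)/(\omega_i\xi_i+\omega_j\xi_j)$, so the last product in \eqref{DHsum} is the Pfaffian of its factors. Each index occurs once in each term of a Pfaffian, so the sum over $\omega$ can be taken entry by entry. We obtain the case $r=1$ of
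\begin{equation}\label{Lr}
\Delta(\xi)\Theta_r(\xi)=\Pf[\mathcal L_r(\xi_i,\xi_j)],\qquad
\mathcal L_r(\xi,\eta)=\frac14\int_{-1}^1(\eta-\xi)r(\tau)^2e^{\tau(\xi+\eta)}d\tau+\frac\kappa2\,r(1)r(-1)\sinh(\eta-\xi).
\end{equation}
Both sides are entire, so this holds for all $\xi$.

Next let $r$ be a polynomial. The measure $(\Pf Q)^{M-k}d\mathrm{vol}$ is invariant under conjugation by $U(k)$, which acts on $\mu$ by conjugation. The Harish-Chandra--Itzykson--Zuber formula \cite{IZ} states that
\[
\Delta(\xi)\int_{U(k)}e^{\tr(\diag(\xi)u\mu u^\dagger)}\,du=\mathrm{const}\cdot\frac{\det[e^{\xi_im_j}]}{\Delta(m)},
\]
where $m_1,\dots,m_k$ are the eigenvalues of $\mu$, and coincident eigenvalues are handled by continuity. The right side is an eigenfunction of $\prod_ir(\partial_{\xi_i})$ with eigenvalue $\det r(\mu)$. Hence
\[
\Delta\,\Theta_r=\prod_ir(\partial_{\xi_i})\,(\Delta\,\Theta_1).
\]
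This operator also acts on the Pfaffian entry by entry. We have
\[
r(\partial_\xi)r(\partial_\eta)\big[(\eta-\xi)e^{\tau(\xi+\eta)}\big]=r(\tau)^2(\eta-\xi)e^{\tau(\xi+\eta)},
\]
because the two terms containing $r'(\tau)$ cancel, and $\sinh(\eta-\xi)$ is multiplied by $r(1)r(-1)$. This proves \eqref{Lr} for polynomials, and by uniform approximation for all continuous $r$. Finally $w(\xi)w(\eta)\mathcal L_q(\xi,\eta)=K(\xi,\eta)$ by \eqref{tilt}.
\end{proof}

\subsection{Density of the real eigenvalues}

\begin{proof}[Proof of Theorem \ref{T1}]
Since the signs alternate, every real eigenvalue $\lambda$ satisfies
\[
1=\epsilon(\lambda)-2\sum_{\lambda'>\lambda}\epsilon(\lambda)\epsilon(\lambda').
\]
Apply Propositions~\ref{limit} and~\ref{pfaff} with $k=1$ and $k=2$. The mean counting measure converges in total variation, and the limit has density
\begin{align*}
\rho(\xi)&=\frac{f_1(\xi)-\kappa f_{-1}(\xi)}2+2\int_\xi^\infty K(\xi,\eta)\,d\eta\\
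&=\frac{f_1(\xi)}2+\frac12\int_{-1}^1f_\tau(\xi)\,\E(Y_\tau-\xi)_+\,d\tau
-\frac\kappa2\Big(f_{-1}(\xi)F_1(\xi)+f_1(\xi)\big(1-F_{-1}(\xi)\big)\Big).
\end{align*}
Now $y_+=(|y|+y)/2$, and by \eqref{tilt}
\[
\int_{-1}^1f_\tau(\xi)\,\E(Y_\tau-\xi)\,d\tau=f_{-1}(\xi)-f_1(\xi).
\]
This gives \eqref{rho}, and integration over $\xi$ gives \eqref{mean}.
\end{proof}

\section{Number statistics}\label{s4}

\subsection{Generating function}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $S_M=(N_Y-\nu)/2$. Alternation of the signs gives
\[
\prod_{\lambda\ \mathrm{real}}(1+t\epsilon(\lambda))=(1-t^2)^{S_M}(1+t)^\nu .
\]
Comparing coefficients of $t^{2j}$, and then using Propositions~\ref{limit} and~\ref{pfaff}, we find
\[
\E\binom{S_M}{j}=\frac{(-1)^j}{(2j)!}\,\sigma_{2j}^M(1)\ \longrightarrow\
\mathcal B_j:=\int_{0<\xi_1<\dots<\xi_{2j}}\Pf[K(\xi_\alpha,\xi_\beta)]\,d\xi .
\]
By \eqref{tilt} we have $|K(\xi,\eta)|\le u(\xi)u(\eta)$, where $u(\xi)$ is a constant multiple of the integrable function $(1+\xi)f_1(\xi)$. Hadamard's inequality gives $|\mathcal B_j|\le(2j)^{j/2}\|u\|_1^{2j}/(2j)!$. So $\sum_j\mathcal B_jz^j$ is entire, and the method of moments proves convergence and \eqref{gen}.

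Now let all $T_a$ equal $T$. Then $Y_\tau=X/(g-\tau)$, where $g=2/T-1$ and $X$ is gamma distributed with shape $N/2$ and scale one. Put $\ell=L/2$ and $g-\tau=\sqrt{g^2-1}\,e^{-s}$. Since $(g+1)/(g-1)=e^L$, the variable $s$ runs over $[-\ell,\ell]$. Write $h_s=f_\tau$, and use a dot for $\partial_s$. By \eqref{tilt},
\[
K=\frac14\int_{-\ell}^\ell h_s\wedge\dot h_s\,ds+\frac\kappa4\,h_{-\ell}\wedge h_\ell .
\]
Introduce $e_s=(h_s+h_{-s})/2$ and $o_s=(h_s-h_{-s})/2$. Then
\[
\int_{-\ell}^\ell h_s\wedge\dot h_s\,ds=2\int_0^\ell(e_s\wedge\dot o_s+o_s\wedge\dot e_s)\,ds,
\qquad
h_{-\ell}\wedge h_\ell=2e_\ell\wedge o_\ell=2\int_0^\ell(e_s\wedge\dot o_s-o_s\wedge\dot e_s)\,ds .
\]
Thus $K=\int_0^\ell a_s\wedge b_s\,ds$, where $(a_s,b_s)=(e_s,\dot o_s)$ if $\kappa=1$ and $(a_s,b_s)=(o_s,\dot e_s)$ if $\kappa=-1$.

Define the skew product $\langle u,v\rangle=\iint\sgn(\eta-\xi)u(\xi)v(\eta)\,d\xi\,d\eta$. Let $X'$ be an independent copy of $X$. The density of $\log(X'/X)$ is proportional to $\cosh^{-N}(s/2)$, and by the duplication formula it is the function $p$ of \eqref{p}. Hence $\langle h_s,h_t\rangle=\Psi(t-s)$, where $\Psi$ is odd and $\Psi'=2p$. It follows that $\langle e_s,e_t\rangle=\langle o_s,o_t\rangle=0$, and that
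\[
\langle e_s,o_t\rangle=\tfrac12\big(\Psi(t-s)+\Psi(t+s)\big),\qquad
\langle o_s,e_t\rangle=\tfrac12\big(\Psi(t-s)-\Psi(t+s)\big).
\]
For either parity, therefore,
\begin{equation}\label{skew}
\langle a_s,a_t\rangle=\langle b_s,b_t\rangle=0,\qquad \langle a_s,b_t\rangle=p(s-t)+\kappa p(s+t).
\end{equation}

We use the two integration formulas of de Bruijn \cite{dB}. With $(u_1,\dots,u_{2j})=(a_{s_1},b_{s_1},\dots,a_{s_j},b_{s_j})$ they read
\[
\Pf[K(\xi_\alpha,\xi_\beta)]=\frac1{j!}\int_{[0,\ell]^j}\det[u_\beta(\xi_\alpha)]\,ds,
\qquad
\int_{\xi_1<\dots<\xi_{2j}}\det[u_\beta(\xi_\alpha)]\,d\xi=\Pf[\langle u_\alpha,u_\beta\rangle].
\]
By \eqref{skew} the last Pfaffian is the $j\times j$ determinant of the $\langle a_{s_\alpha},b_{s_\beta}\rangle$. So $\mathcal B_j$ is the $j$th coefficient of the Fredholm series of $\det(I+zP_\kappa)$.

The operator $P_\kappa$ is unitarily equivalent to convolution with $p$, compressed to the even ($\kappa=1$) or odd ($\kappa=-1$) functions in $L^2(-\ell,\ell)$. The Fourier transform of $p$ at $y$ is $|\E X^{iy}|^2\in[0,1]$, so $0\le P_\kappa\le I$. The kernel is continuous, so $P_\kappa$ is trace class. If its eigenvalues are $p_i$, then $\E(1+z)^S=\prod_i(1+zp_i)$, which is the Bernoulli representation. Lastly
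\[
\E N_\infty=\nu+2\tr P_\kappa=\nu+c_NL+\kappa\int_0^Lp(s)\,ds,
\]
and this is \eqref{meanT}.
\end{proof}

For one and two channels the mean is elementary:
\[
\E N_\infty\big|_{N=1}=\nu+\frac L{2\pi}+\frac\kappa\pi\arcsin\frac T{2-T},
\qquad
\E N_\infty\big|_{N=2}=\nu+\frac L4+\frac{\kappa T}{2(2-T)} .
\]

\subsection{Many identical channels}

\begin{proof}[Proof of Corollary \ref{C3}]
(i) Let $\varphi$ be the density of $X$, and put $y_\pm=(g\pm1)\xi$. Substituting $y=(g-\tau)\xi$ in \eqref{rho} gives
\[
\xi\rho(\xi)=\frac14\int_{y_-}^{y_+}\varphi(y)\,\E|X-y|\,dy+O\big(y_+\varphi(y_+)+y_-\varphi(y_-)\big).
\]
For the stated values of $u$, the ratios $y_\pm/N$ are fixed and differ from $1/2$. By Stirling's formula the error term is exponentially small, as is the part of the integral outside any fixed interval $|y/N-1/2|<\varepsilon$. The point $N/2$ lies between $y_-$ and $y_+$ exactly when $T/4<u<T/(4(1-T))$.

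It remains to evaluate the integral over the whole half line, which is $\E|X-X'|$. The sum $X+X'$ has mean $N$ and is independent of $\log(X'/X)$, so
\[
\E|X-X'|=N\int_{-\infty}^\infty|\tanh(s/2)|\,p(s)\,ds=4c_N .
\]

(ii) The estimate of the mean is immediate from \eqref{meanT}. The Bernoulli representation gives $\operatorname{Var}N_\infty=4(\tr P_\kappa-\tr P_\kappa^2)$, and
\[
2\tr P_\kappa^2=\int_{-L}^L(L-|y|)\,p(y)^2\,dy+\kappa\iint_{[-\ell,\ell]^2}p(s-t)p(s+t)\,ds\,dt .
\]
The double integral is at most $1/2$. The single integral differs from $L\int p^2=Lc_N^2/c_{2N}$ by at most
\[
\int|y|\,p(y)^2\,dy\le c_N\big(2\operatorname{Var}\log X\big)^{1/2},
\]
which is bounded because $\operatorname{Var}\log X=O(1/N)$. This proves the estimate of the variance.

The ratio $c_N/c_{2N}$ is less than one for every $N$ and tends to $2^{-1/2}$. So the variance diverges when $L\sqrt N\to\infty$. A sum of independent Bernoulli variables with diverging variance is asymptotically Gaussian.
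\end{proof}

\begin{remark}
The amplitude in (i) agrees with a heuristic of Tarnowski \cite{Ta}, according to which the real density is proportional to the square root of the nearby complex density $\rho_c$. With the constant taken from the real Ginibre ensemble the prediction is $\sqrt{\rho_c/2}$. For $\rho_c=N/(4\pi\lambda^2)$ this is $\sqrt{N/8\pi}/\lambda$, independently of $T$. The numerical density profile in \cite[Fig.~4]{MPMB} is normalised to unit mass, and so does not test the amplitude.
\end{remark}

\section{Weak coupling and non-identical channels}\label{s5}

For fixed $N$ and $T\to0$, equation \eqref{meanT} gives
\[
\E N_\infty=\begin{cases}2c_NT+O(T^2),& M\text{ even},\\ 1+O(T^3),& M\text{ odd}.\end{cases}
\]
The mean number of zero-energy resonances of a topologically trivial dot is thus linear in $T$. The crossover to the many channel regime takes place when $NT^2$ is of order one. Indeed $\sqrt N\log(X'/X)$ converges in distribution to a centred Gaussian of variance $4$. If $N\to\infty$ and $T\sqrt N\to t$, then \eqref{meanT} gives
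\[
\E N_\infty\to\frac12+\frac t{\sqrt{8\pi}}-\frac\kappa2\operatorname{erfc}\Big(\frac t{\sqrt8}\Big).
\]

The square root law extends to channels with different transmission probabilities.

\begin{prop}
Fix $T_0<1$. Uniformly in $N$ and in $T_1,\dots,T_N\in(0,T_0]$,
\[
\E N_\infty=\frac1{\sqrt{8\pi}}\int_{-1}^1\Big(\sum_{a=1}^N\frac1{(g_a-\tau)^2}\Big)^{1/2}d\tau+O(1).
\]
\end{prop}

\begin{proof}
The difference $Y_\tau-Y_\tau'$ is a sum of independent centred variables, with total variance $v=\sum_a(g_a-\tau)^{-2}$. The sum of their absolute third moments is $O(v)$, since $g_a-\tau\ge2/T_0-2$. By the Berry--Esseen theorem in Wasserstein distance \cite[Ch.~4]{CGS}, the distance to a centred Gaussian of variance $v$ is at most a constant times the ratio of this sum to $v$. Hence $\E|Y_\tau-Y'_\tau|=\sqrt{2v/\pi}+O(1)$. Substitute this in \eqref{mean}.
\end{proof}

\end{document}
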